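\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\kk{\mathrm{k}}
\newcommand\OO{\mathcal{O}}
\newcommand\m{\mathfrak{m}}
\newcommand\LL{\mathfrak{L}}
\newcommand\RV{\mathrm{RV}}
\newcommand\rv{\mathrm{rv}}
\newcommand\ac{\mathrm{ac}}
\newcommand\Lat{\mathrm{Gr}}
\newcommand\Lin{\mathrm{Lin}}
\newcommand\acl{\mathrm{acl}}
\newcommand\dcl{\mathrm{dcl}}
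\newcommand\Aut{\mathrm{Aut}}
\newcommand\tp{\mathrm{tp}}
\newcommand\red{\operatorname{red}}
\newcommand\eq[1]{#1^{\mathrm{eq}}}
\newcommand\kleq{\kk^{\mathrm{leq}}}
\newcommand\code[1]{\ulcorner #1\urcorner}
\newcommand\spn[1]{\langle #1\rangle}

\title{A short proof of the imaginary Ax--Kochen--Ershov principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rideau-Kikuchi and Vicar\'ia proved that henselian valued fields of
equicharacteristic zero weakly eliminate imaginaries down to the field, the
$\kk$-linear imaginaries and the imaginaries of the value group $\Gamma$, given
either an angular component or finitely many named cosets of each $n\Gamma$.
They also assume a tameness condition on $\Gamma$. We give a short proof, directly
from the elimination of field quantifiers, which does not need that condition.
\end{abstract}

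\section{Introduction}

The theorem of Ax, Kochen and Ershov reduces the first-order theory of a
henselian valued field $K$ of equicharacteristic zero to the theories of its
residue field $\kk$ and its value group $\Gamma$. Hrushovski asked for a similar
reduction for imaginaries, that is, for quotients of definable sets by definable
equivalence relations.

The starting point is a theorem of Haskell, Hrushovski and Macpherson
\cite{HHM}: in an algebraically closed valued field, imaginaries are coded by
field elements, lattices and points in the reductions of lattices. Hrushovski
\cite{Hru} and Johnson \cite{Joh} later shortened its proof, and analogues were
found for real closed \cite{Mel} and $p$-adic \cite{HMR} fields. Hils and
Rideau-Kikuchi \cite{HR} answered Hrushovski's question when $\Gamma$ is
definably complete and $\kk$ eliminates $\exists^\infty$. Vicar\'ia \cite{Vic}
answered it when $\kk$ is algebraically closed and $\Gamma$ has bounded regular
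rank. The most general answer we know of is due to Rideau-Kikuchi and Vicar\'ia
\cite{RKV}. It allows any residue field. It asks that $\Gamma$ be either dense
with an extension property for definable types, called Property~\textbf{D}, or
pure, discrete and of bounded regular rank.

This paper gives a short proof of their theorem, valid for every value group.
Apart from textbook material, it relies only on the elimination of field
quantifiers. No earlier result on imaginaries in valued fields is used. We first
recall the sorts of \cite{RKV}. Valuations are always non-trivial, and $\OO$ and
$\m$ denote the valuation ring and its maximal ideal.

\subsection{Sorts arising from the value group}

Every definable cut in $\Gamma$ gives a definable $\OO$-submodule of $K$. A
general value group therefore has many definable modules besides the lattices.

\begin{definition}
A definable $\OO$-submodule $R\subseteq K^d$ is \emph{$\m$-avoiding} if
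$R=\bigoplus_{i=1}^d I_ia_i$, where
\begin{itemize}
\item the $a_i$ are the columns of an invertible upper triangular matrix;
\item the $I_i$ are definable $\OO$-submodules of $K$, distinct from $0$ and $K$;
\item if $\Gamma$ is dense, no $I_i$ is of the form $\lambda\m$.
\end{itemize}
We write $\Lat$ for the collection of codes of $\m$-avoiding modules.
\end{definition}

In \cite{RKV}, a point of $\Lat$ also records the cuts $v(I_i)$. This adds
nothing for our purposes. After rescaling the $a_i$ the matrix is unipotent.
Then $I_i$ is the image of $R\cap(K^i\times\{0\})$ under the $i$-th coordinate,
so it is definable from $R$. We always make this choice.

\subsection{Sorts arising from the residue field}

For an $\OO$-submodule $R\subseteq K^d$, the quotient $\red(R)=R/\m R$ is a
finite dimensional $\kk$-vector space, in general without a distinguished basis.
Consider the two-sorted theory of vector spaces of a given dimension over $\kk$,
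where $\kk$ carries the structure induced by $K$. If $Z$ is interpretable
without parameters in this theory and $\red(R)$ has that dimension, let
$Z^{(\kk,\red(R))}$ be the interpretation of $Z$ in $(\kk,\red(R))$. The
\emph{$\kk$-linear imaginaries} are the points of
\[
\kleq=\coprod_{R\in\Lat}\ \coprod_Z Z^{(\kk,\red(R))}.
\]
The union is disjoint, so each point of $\kleq$ determines its module $R$.

\subsection{The imaginary Ax--Kochen--Ershov principle}

Let $K$ be a henselian valued field of equicharacteristic zero. We allow
arbitrary extra structure on $\kk$ and, separately, on $\Gamma$, as well as
named constants.

\begin{theorem*}[Theorem~\ref{main}, case (a)]
Every expansion of $K$ by an angular component weakly eliminates imaginaries
down to $K\cup\kleq\cup\eq\Gamma$.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{main}, case (b)]
Suppose that, for all $n\geq1$, the group $\Gamma/n\Gamma$ is finite and each
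coset of $n\Gamma$ has a point in $\acl(\emptyset)$. Then $K$ weakly eliminates
imaginaries down to $K\cup\kleq\cup\eq\Gamma$.
\end{theorem*}

\begin{remark}
These statements contain the two main theorems of \cite{RKV}, Theorems~6.6
and~6.4 there. We need neither Property~\textbf{D}, nor bounded regular rank, nor
a named uniformizer, and a discrete value group may carry extra structure. In
the second theorem, constants in $\Gamma$ are enough, whereas \cite{RKV} uses
constants in $\RV$. Its hypothesis can be dropped altogether when $\kk^\times$
is divisible, for instance when $\kk$ is algebraically closed (case (c) of
Theorem~\ref{main}).
\end{remark}

\subsection{Sketch of the proof}

View an imaginary $e$ as an equivalence class $X\subseteq K^n$. Let $A=\acl(e)$,
and let $G$ be the group of automorphisms over $A$. An automorphism $\sigma$,
not necessarily in $G$, fixes $e$ as soon as some point $a$ of an elementary
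extension lies in both $X$ and $\sigma(X)$. Whether $a$ lies in $X$ depends on
finitely many leading terms $\rv(P(a))$, with $P$ a polynomial, and on a
parameter from $\RV$.

We first choose $a\in X$ so that the relation $v(P(a))\leq v(Q(a))$ on
polynomials is $G$-invariant. This is possible in every expansion of a valued
field: any type in a minimal closed $G$-invariant set of types will do. The
proof adds one \emph{monomial} at a time, rather than one variable at a time, so
definable functions and their germs never appear.

Next, after rescaling $P$, all its $G$-conjugates have the same valuation at
$a$. Let $R$ be their $\OO$-span. If $\sigma(P)-P\in\m R$, then $\sigma(P)(a)$
and $P(a)$ have the same leading term. By compactness, this happens whenever
$\sigma$ fixes the class of $P$ in $\red(R')$ for all $A$-definable modules
$R'\supseteq R$. These classes are coded in $K\cup\kleq$.

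There remains the parameter from $\RV$. An angular component splits it into
elements of $\kk$ and $\Gamma$. Without one, we move it by an explicit
automorphism of $\RV$.

The general plan, to find a quantifier free type in $X$ and then control its
completions by $\RV$ and the linear sorts, is that of \cite{HR,RKV}. It descends
from the use of definable types in \cite{Hru} and of invariant types in
\cite{HMR,MR}; see \cite{Gon} for a recent instance. Reading a type as a
valuation on spaces of polynomials, recorded by modules, comes from
\cite{Hru,Joh}. Our argument with balls is modelled on the usual one in a single
variable, as in \cite[Section~3]{HR}.

What is new is the way the first two steps are carried out. The first replaces
the construction of definable types of the maximal unramified extension in
\cite[Section~4]{RKV}. It only yields invariant types, but these suffice. The
second replaces the study of germs, $\kk$-internal sets and invariant resolutions
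in \cite[Sections~3 and~5]{RKV} and \cite[Section~4]{HR}. We also do without the
classification of imaginaries in short exact sequences of \cite[Section~5]{HR}.

\subsection{Overview of the paper}

Section~\ref{sec:prel} fixes conventions and states the results we quote.
Section~\ref{sec:mod} contains the linear algebra. The first two steps above are
Sections~\ref{sec:dens} and~\ref{sec:lead}, and the proof is completed in
Section~\ref{sec:ei}.

\section{Preliminaries}\label{sec:prel}

\subsection{Model theoretic conventions}

Throughout, $M$ is an expansion of a valued field $(K,v)$ in a language $\LL$,
with no sorts other than those interpretable in the valued field. We take $M$ to
be $\kappa$-saturated and strongly $\kappa$-homogeneous for a large $\kappa$, and
call \emph{small} the sets of size less than $\kappa$. Unless another model is
indicated, $K$, $\kk$, $\Gamma$ and so on denote sets of $M$-points.

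Definable sets may use parameters, and $\code X$ is a code of $X$. The closures
$\dcl$ and $\acl$ are computed in $\eq M$. For a collection of sorts $D$ and
$B\subseteq\eq M$, we put $D(B)=D\cap B$. We say that $M$ \emph{weakly eliminates
imaginaries down to $D$} if $e\in\dcl(D(\acl(e)))$ for all $e\in\eq M$. This
depends only on the theory of $M$.

From now on, $A=\acl(A)\subseteq\eq M$ is small and $G=\Aut(M/A)$. A set is
\emph{type-definable} if it is a small intersection of definable sets. We use
the usual consequences of saturation and homogeneity (see \cite{TZ}):
\begin{itemize}
\item the $G$-orbit of a tuple is the set of realizations of its type over $A$;
\item for small $B$, an imaginary fixed by $\Aut(M/B)$ is in $\dcl(B)$;
\item projections of type-definable sets are type-definable;
\item a $G$-invariant type-definable set is type-definable over $A$.
\end{itemize}

Given variables $x=(x_1,\dots,x_n)$, we list the monomials in $x$ as
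$z_1,z_2,\dots$ in some fixed way. Let $V_d\subseteq K[x]$ be the span of
$z_1,\dots,z_d$, identified with $K^d$. The \emph{leading monomial} of a non-zero
polynomial is the last one occurring in it, and the polynomial is \emph{monic}
if its coefficient is $1$. Automorphisms act on $K[x]$ through the coefficients.

\subsection{Henselian fields of equicharacteristic zero}

Let $\RV^\times=K^\times/(1+\m)$ and $\RV=\RV^\times\cup\{0\}$, and let
$\rv:K\to\RV$ be the natural map. For $y\neq0$, we have $\rv(y')=\rv(y)$ if and
only if $v(y'-y)>v(y)$. We regard $\RV$ as the exact sequence
\[
1\to\kk^\times\to\RV^\times\to\Gamma\to0,
\]
with the field structure on $\kk$ and the order on $\Gamma$. An
\emph{$\RV$-expansion} of a valued field adds arbitrary structure to this
sequence. A \emph{$\kk$-$\Gamma$-expansion} adds structure only to $\kk$ and,
separately, to $\Gamma$. In both cases $\LL$ may also name constants of any sort.
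We write $\LL_\RV$ for the language of the expanded sequence, without these
constants. An \emph{angular component} is a homomorphism
$\ac:\RV^\times\to\kk^\times$ that is the identity on $\kk^\times$.

We call $M$ \emph{henselian} if it is an $\RV$-expansion of a henselian valued
field of equicharacteristic zero.

\begin{fact}[{\cite[Theorem~B]{Bas}, \cite[Section~4]{Fle}; for expansions,
\cite[Appendix~A]{Rid}}]\label{QE}
Modulo the theory of $\RV$-expansions of henselian valued fields of
equicharacteristic zero, every formula $\phi(x,y)$, with $x$ in $K$, $y$ in $\RV$
and no added constants, is equivalent to a formula
$\psi(\rv(P_1(x)),\dots,\rv(P_r(x)),y)$, where $P_j\in\mathbb Z[x]$ and $\psi$ is
an $\LL_\RV$-formula.
\end{fact}

So if $M$ is henselian, every definable $X\subseteq K^n$ is given by a formula
\begin{equation}\label{pres}
\psi(\rv(P_1(x)),\dots,\rv(P_r(x)),\zeta),
\end{equation}
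with $P_j\in K[x]$, $\zeta$ a tuple in $\RV$ and $\psi$ an $\LL_\RV$-formula.
Changing $\psi$ and $\zeta$, we may multiply each $P_j$ by any non-zero scalar.

\begin{fact}[{see \cite[Chapter~2]{Pre}}]\label{pi}
Let $H$ be an $\aleph_1$-saturated abelian group and let $E\leq E'$ be abelian
groups with $E'/E$ torsion-free. Then every homomorphism $E\to H$ extends to
$E'$.
\end{fact}

We say that $\kk$ and $\Gamma$ are \emph{stably embedded and orthogonal} if every
definable subset of $\Gamma^s\times\kk^t$ is a finite union of products
$Y_1\times Y_2$, with $Y_1$ definable over $\Gamma$ and $Y_2$ definable over
$\kk$. The following consequences of Fact~\ref{QE} are well known.

\begin{corollary}\label{cons}
Let $M$ be henselian.
\begin{enumerate}
\item $M$ has a spherically complete elementary extension.
\item If $M$ is a $\kk$-$\Gamma$-expansion, possibly further expanded by an
angular component, then $\kk$ and $\Gamma$ are stably embedded and orthogonal.
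\end{enumerate}
\end{corollary}

\begin{proof}
A maximal immediate extension of $K$ is spherically complete \cite{Kap} and
henselian. It has the same $\RV$, so it is an elementary extension by
Fact~\ref{QE}. For the second item, Fact~\ref{pi} provides an angular component
if there is none. Then $(\ac,v)$ identifies $\RV^\times$ with
$\kk^\times\times\Gamma$. By Fact~\ref{QE}, every definable subset of
$\Gamma^s\times\kk^t$ is definable in the disjoint union of the structures
$\Gamma$ and $\kk$, and so has the required form.
\end{proof}

\section{Codes for \texorpdfstring{$\OO$}{O}-modules}\label{sec:mod}

Let $\Lin_A=\coprod_{R\in\Lat(A)}\red(R)$. For $\alpha\in\Gamma(A)$, the module
$\{y\in K:v(y)\geq\alpha\}$ is $\m$-avoiding, and the non-zero points of its
reduction form the fiber of $\RV^\times$ above $\alpha$. We regard these fibers,
and in particular $\kk$, as subsets of $\Lin_A$. The aim of this section is the
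following statement.

\begin{proposition}\label{coset}
Let $M$ be henselian, let $R\subseteq K^d$ be an $A$-definable $\OO$-submodule
and let $u\in R$. Then the set $u+\m R$ is definable over $K(A)\cup\Lin_A$.
\end{proposition}

The ingredients are known, and we prove them for completeness. Lemma~\ref{span}
is the non-archimedean Carath\'eodory theorem (see \cite{CM}). For
Lemma~\ref{triang} and the two reductions that follow it, compare \cite{Joh},
\cite{Vic} and \cite[Section~3]{RKV}.

\subsection{Spans and triangular bases}

We write $\spn S$ for the $\OO$-span of a set $S\subseteq K^d$.

\begin{lemma}\label{span}
Let $S\subseteq K^d$ be non-empty. Every element of $\spn S$, respectively of
$\m\spn S$, can be written $\sum_{i=1}^d\lambda_is_i$ with $s_i\in S$ and
$\lambda_i\in\OO$, respectively $\lambda_i\in\m$. Moreover
$\dim_\kk\red(\spn S)\leq d$.
\end{lemma}

\begin{proof}
Any $d+1$ vectors satisfy a non-trivial linear relation. Dividing by a
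coefficient of least valuation, we see that one of them is an $\OO$-linear
combination of the others. This bounds the dimension. It also lets us shorten any
sum with more than $d$ terms, keeping its coefficients in $\OO$, or in $\m$.
\end{proof}

In particular, if $S$ is $A$-definable or type-definable, then so are $\spn S$
and $\m\spn S$.

\begin{lemma}\label{triang}
Let $M$ be henselian and let $R\subseteq K^d$ be a definable $\OO$-submodule.
Identify $K^i$ with $K^i\times\{0\}$, and let $I_i$ be the image of $R\cap K^i$
under the $i$-th coordinate. Then $R=\bigoplus_iI_ia_i$, where the $a_i$ are the
columns of a unipotent upper triangular matrix.
\end{lemma}

\begin{proof}
The existence of the $a_i$ is a first-order statement. By Corollary~\ref{cons},
we may prove it in a spherically complete model.

There, every chain of cosets of $\OO$-submodules of $K^d$ has a common point.
Indeed, let $d=1$ and suppose the chain has no least member. If
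$c+I\subsetneq c+J$ and $\lambda\in J\setminus I$, then
$c+I\subseteq c+\lambda\OO\subseteq c+J$. So every member contains a closed ball
which contains another member. These balls form a chain, and we take a point in
their intersection. For $d>1$, take a common point of the projections to the last
coordinate, and apply induction to the fibers above it.

Now fix $i$. For $\lambda\in I_i\setminus\{0\}$, the set
$\{y\in K^{i-1}:\lambda(y,1,0,\dots,0)\in R\}$ is a coset of
$\lambda^{-1}(R\cap K^{i-1})$, and it increases with $v(\lambda)$. Let $y$ lie in
all these cosets ($y$ is arbitrary if $I_i=0$), and put $a_i=(y,1,0,\dots,0)$.
Then $I_ia_i\subseteq R$, so $R\cap K^i=(R\cap K^{i-1})\oplus I_ia_i$.
\end{proof}

\subsection{Reduction to \texorpdfstring{$\m$}{m}-avoiding modules}

\begin{proof}[Proof of Proposition~\ref{coset}]
The subspaces $U=KR$ and $U_0=\{y:Ky\subseteq R\}$ are $A$-definable, so their
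reduced echelon bases have coordinates in the field $K(A)$. Hence there is a
linear map $L:K^d\to K^r$ over $K(A)$ whose restriction to $U$ is onto, with
kernel $U_0$. Since $U_0=\m U_0\subseteq\m R$, we have
\[
u+\m R=\{y\in U:L(y)\in L(u)+\m L(R)\}.
\]
The module $L(R)$ spans $K^r$ and contains no line. Replacing $R$ by $L(R)$, we
may thus assume that $R=\bigoplus_iI_ia_i$ as in Lemma~\ref{triang}, with every
$I_i$ distinct from $0$ and $K$. If $\Gamma$ is discrete, then $R$ is
$\m$-avoiding and we are done.

If $\Gamma$ is dense, then $\m^2=\m$. Consider the $A$-definable module
\[
\overline R=\{y:\m y\subseteq R\}=\bigoplus_i\overline{I_i}a_i,
\qquad\text{where }\overline I=\{\lambda\in K:\m\lambda\subseteq I\}.
\]
From $\m\overline{I_i}\subseteq I_i\subseteq\overline{I_i}$ we get
$\overline{I_i}\neq0,K$. If $\overline{I_i}=\lambda\m$, then
$\lambda\m=\m\overline{I_i}\subseteq I_i$, so $\lambda\in\overline{I_i}=\lambda\m$,
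which is absurd. Thus $\overline R$ is $\m$-avoiding. Finally
$\m\overline R=\m^2\overline R\subseteq\m R\subseteq\m\overline R$, so
$u+\m R=u+\m\overline R$ is a point of $\red(\overline R)\subseteq\Lin_A$.
\end{proof}

\section{Density of quantifier free invariant types}\label{sec:dens}

In this section $M$ is an arbitrary expansion of a valued field. Let $N\succ M$
and $a\in K^n(N)$. We say that $a$ has \emph{$G$-invariant quantifier free type}
if, for all $P,Q\in K[x]$ and $\sigma\in G$,
\begin{equation}\label{inv}
v(P(a))\leq v(Q(a))\iff v(\sigma(P)(a))\leq v(\sigma(Q)(a)).
\end{equation}

\begin{theorem}\label{density}
Let $X\subseteq K^n$ be non-empty and $A$-definable. For some $N\succ M$, there
is a point $a\in X(N)$ with $G$-invariant quantifier free type.
\end{theorem}

\subsection{Finite sets of cosets}

The hypothesis $A=\acl(A)$ enters through the next lemma. Its point is that $H$
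need not be definable.

\begin{lemma}\label{finite}
Let $S\subseteq K^d$ be a $G$-orbit, and let $H\subseteq K^d$ be a $G$-invariant
$\OO$-submodule containing $\m(S-S)$. If $S$ meets only finitely many cosets of
$H$, then it meets only one.
\end{lemma}

\begin{proof}
Let $R=\spn{S-S}$, so that $\m R\subseteq H\cap R\subseteq R$. By
Lemma~\ref{span}, the module $\m R$ is type-definable and $R/\m R$ has finite
dimension. Hence $H\cap R=\m R+\OO u_1+\dots+\OO u_s$ for some $u_i$, and this set
is type-definable. So the equivalence relation $y-y'\in H$ on $S$ is
type-definable. So is its complement in $S^2$, which is a finite union of products
of classes. Both are $G$-invariant, hence type-definable over $A$.

By compactness, the relation is the restriction to $S$ of an $A$-definable
equivalence relation with finitely many classes, on some $A$-definable set
containing $S$. These classes are $A$-definable because $A=\acl(A)$. The orbit $S$
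therefore lies in one of them.
\end{proof}

\subsection{Balls in a minimal set of types}

The group $G$ acts by homeomorphisms on the compact space of complete
$\LL(M)$-types concentrating on $X$. By Zorn's lemma, this space has a minimal
non-empty closed $G$-invariant subset $\Omega$. For $p\in\Omega$ and $P\in K[x]$,
write $v_p(P)=v(P(a_p))$, where $a_p$ is a fixed realization of $p$.

\begin{proposition}\label{constant}
For all $P,Q\in K[x]$, the truth value of $v_p(P)\leq v_p(Q)$ is the same for all
$p\in\Omega$.
\end{proposition}

\begin{proof}
We prove this for $P,Q\in V_d$ by induction on $d$, the case $V_0=0$ being
trivial. Assume it holds for $W=V_{d-1}$, and let $T=z_d+W$. Both sets are
$G$-invariant.

By induction, the ordered sets $v_p(W)$, for $p\in\Omega$, are identified with a
single linear order by matching the values of each $Q\in W$. We denote this order
by $w(W)$ and the common value of $Q$ by $w(Q)$. As $\Omega$ is $G$-invariant, $G$
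acts on $w(W)$ by the order automorphisms $w(Q)\mapsto w(\sigma(Q))$.

A \emph{radius} is a condition $\rho$ of the form ``$\geq\delta$'' or
``$>\delta$'', with $\delta\in w(W)$, possibly $\delta=\infty$. Radii are linearly
ordered by strength. A \emph{ball} is a set
\[
B(P,\rho)=\{p\in\Omega: v_p(P)\text{ satisfies }\rho\},\qquad P\in T.
\]
Balls are clopen, and $\sigma(B(P,\rho))=B(\sigma(P),\sigma(\rho))$ for
$\sigma\in G$. If $P,P'\in T$, then $P-P'\in W$. So, when $\rho'$ is at least as
strong as $\rho$, the ultrametric inequality gives
\begin{equation}\label{tree}
\begin{cases}
B(P',\rho')\subseteq B(P,\rho)&\text{if $w(P-P')$ satisfies $\rho$,}\\
B(P',\rho')\cap B(P,\rho)=\emptyset&\text{otherwise.}
\end{cases}
\end{equation}

\begin{claim}
Every non-empty ball is equal to $\Omega$.
\end{claim}

\begin{proof}
Suppose some non-empty ball is not. Its $G$-translates cover $\Omega$ by
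minimality, and finitely many of them do by compactness. Keeping the maximal ones
among these, we obtain by \eqref{tree} a partition of $\Omega$ into non-empty
balls $B(P_i,\rho_i)$, for $1\leq i\leq r$, with $r\geq2$. Put
\[
\delta=\min_{i\neq j}w(P_i-P_j),\qquad C_i=B(P_i,{>}\delta).
\]
For $i\neq j$, by \eqref{tree}, the value $w(P_i-P_j)$ satisfies neither $\rho_i$
nor $\rho_j$. Thus $v_p(P_i)>\delta$ for all $p\in B(P_i,\rho_i)$. It follows that
$\delta\neq\infty$, that the $C_i$ are non-empty and cover $\Omega$, and that
$\Omega=B(P_1,{\geq}\delta)$.

Balls of radius ``$>\delta$'' are equal or disjoint, so each non-empty one is some
$C_i$. None of them is $\Omega$, since $C_i$ and $C_j$ are disjoint when
$w(P_i-P_j)=\delta$. Hence $\delta$ is the largest $\varepsilon\in w(W)$ for which
$\Omega$ is a ball of radius ``$\geq\varepsilon$''. In particular, $G$ fixes
$\delta$, and the $\OO$-module $H=\{Q\in W:w(Q)>\delta\}$ is $G$-invariant.

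Let $S\subseteq T$ be the $G$-orbit of $P_1$. For $P\in S$, the ball
$B(P,{>}\delta)$ is a translate of $C_1$, so it is some $C_i$, and then
$P\in P_i+H$ by \eqref{tree}. Thus $S$ meets finitely many cosets of $H$. Also
$w\geq\delta$ on $S-S$, so $\m(S-S)\subseteq H$. By Lemma~\ref{finite},
$S\subseteq P_1+H$. This says that $C_1$ is $G$-invariant, contradicting the
minimality of $\Omega$.
\end{proof}

By the claim and rescaling, for $P\in V_d$ and $Q\in W$, which of $<$, $=$, $>$
holds between $v_p(P)$ and $v_p(Q)$ does not depend on $p$. It remains to compare
two elements $P,P'$ of $V_d\setminus W$. Write $P'=\lambda P+Q$, with
$\lambda\in K^\times$ and $Q\in W$. If $v_p(P')=v_p(Q)$ or
$v_p(P)=v_p(\lambda^{-1}Q)$ for one $p$, then the same equality holds for all $p$,
and we are back in the previous case. Otherwise, for all $p$,
\[
v_p(P')=v(\lambda)+v_p(P)<v_p(Q).
\]
These values of $P$ and $P'$ are finite, so the sign of $v(\lambda)$ decides the
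comparison.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Let $a$ realize some $p\in\Omega$ and let $\sigma\in G$. The right-hand side of
\eqref{inv} says that $v_q(P)\leq v_q(Q)$, where $q=\sigma^{-1}(p)\in\Omega$. By
Proposition~\ref{constant}, it is equivalent to the left-hand side.
\end{proof}

\section{Invariance of leading terms}\label{sec:lead}

Let $M$ be henselian, and let $a\in K^n(N)$ have $G$-invariant quantifier free
type. For $P\in K[x]$, we now write $w(P)=v(P(a))\in\Gamma(N)\cup\{\infty\}$.

\begin{definition}
A polynomial $P\in K[x]$ is \emph{steady} if $w(\sigma(P))=w(P)$ for all
$\sigma\in G$.
\end{definition}

Products of steady polynomials are steady. Note that in the second item below,
$\sigma$ is not required to fix $A$.

\begin{theorem}\label{leading}
Let $P\in K[x]$.
\begin{enumerate}
\item For some $\lambda\in K^\times$, the polynomial $\lambda P$ is steady.
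\item If $P$ is steady, there is a small set $B\subseteq K(A)\cup\Lin_A$ such that
\[
\rv(\sigma(P)(a))=\rv(P(a))\qquad\text{for all }\sigma\in\Aut(M/B).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. If $w(P)=\infty$, then $P$ is steady, by \eqref{inv} applied to $P$ and $0$.
Otherwise, among the polynomials $Q$ with $w(Q)\in w(P)+\Gamma(M)$, choose one
whose leading monomial comes earliest, and scale it to be monic. Let $\sigma\in G$.
If $w(Q)<w(\sigma(Q))$, then $Q-\sigma(Q)$ has the same value as $Q$ and an earlier
leading monomial, which is impossible. If $w(\sigma(Q))<w(Q)$, then
$w(Q)<w(\sigma^{-1}(Q))$ by \eqref{inv}, which is impossible for the same reason.
So $Q$ is steady. Choose $\lambda\in K^\times$ with $w(\lambda P)=w(Q)$. By
\eqref{inv}, for all $\sigma\in G$ we have
$w(\sigma(\lambda P))=w(\sigma(Q))=w(\lambda P)$.

2. Say $P\in V_d$, and let $S\subseteq V_d$ be its $G$-orbit. For each
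$A$-definable set $S'\subseteq V_d$ containing $S$, the module $\spn{S'}$ is
$A$-definable and contains $P$. The family of such $S'$ is small. By
Proposition~\ref{coset}, all the sets $P+\m\spn{S'}$ are definable over one small
$B\subseteq K(A)\cup\Lin_A$.

Let $\sigma\in\Aut(M/B)$. Then $\sigma(P)-P\in\m\spn{S'}$ for every $S'$. By
Lemma~\ref{span}, for every $S'$ we can solve
\[
\sigma(P)-P=\sum_{i=1}^d\lambda_iQ_i
\]
with $\lambda_i\in\m$ and $Q_i\in S'$. By saturation, there is a solution with
$\lambda_i\in\m$ and $Q_i\in S$. As $P$ is steady, $w(Q_i)=w(P)$ for all $i$. If
$P(a)=0$, it follows that $\sigma(P)(a)=0$. If not, it follows that
$w(\sigma(P)-P)>w(P)$. In both cases the leading terms agree.
\end{proof}

\section{Eliminating imaginaries}\label{sec:ei}

Let $M$ be henselian. We consider the following three hypotheses.
\begin{enumerate}[(a)]
\item $M$ has a $\emptyset$-definable angular component, and $\kk$ and $\Gamma$ are
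stably embedded and orthogonal.
\item $M$ is a $\kk$-$\Gamma$-expansion and, for all $m\geq1$, each coset of
$m\Gamma$ meets $\acl(\emptyset)$.
\item $M$ is a $\kk$-$\Gamma$-expansion and $\kk^\times$ is divisible.
\end{enumerate}
By Corollary~\ref{cons}, the first theorem of the introduction falls under (a),
and $\kk$ and $\Gamma$ are stably embedded and orthogonal in all three cases. The
second theorem falls under (b), since its hypothesis passes to elementary
extensions.

We first deal with the parameter $\zeta$ in \eqref{pres}. The automorphisms of
$\RV$ used below are standard; they also appear in \cite[Section~5]{RKV}.

\begin{lemma}\label{twist}
Assume (a), (b) or (c). Let $a\in K^n(N)$ have $G$-invariant quantifier free type,
let $P_1,\dots,P_r$ be steady and let $\xi=(\rv(P_j(a)))_j$. For every finite tuple
$\zeta$ in $\RV(M)$, there is a small $B\subseteq\Gamma\cup\Lin_A$ such that, for
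all $\sigma\in\Aut(M/B)$, the tuples $(\xi,\zeta)$ and $(\xi,\sigma(\zeta))$ satisfy
the same $\LL_\RV$-formulas.
\end{lemma}

\begin{proof}
Under (a), let $B$ consist of the valuations and angular components of the
non-zero entries of $\zeta$. Then $\sigma(\zeta)=\zeta$.

Assume (b) or (c). We may take $N$ to be $\aleph_1$-saturated. Let $M_0\prec M$ be
small, with $A$ and $\zeta$ in $\eq{M_0}$. Let $B$ consist of $\Gamma(M_0)$ and of
the points of $\RV^\times(M_0)$ with valuation in $\Gamma(A)$. In particular, $B$
contains $\kk^\times(M_0)$. Fix $\sigma\in\Aut(M/B)$. For $\eta\in\RV^\times(M_0)$,
the ratio $\sigma(\eta)/\eta$ lies in $\kk^\times(M)$ and depends only on $v(\eta)$.
This defines a homomorphism
\[
h:\Gamma(M_0)\to\kk^\times(N),\qquad h(v(\eta))=\sigma(\eta)/\eta,
\]
which is trivial on $\Gamma(A)$.

Let $C$ be the group of all $\gamma\in\Gamma(N)$ that have a positive multiple in
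the subgroup generated by $\Gamma(A)$ and the finite values $w(P_j)$. We claim that
$C\cap\Gamma(M)=\Gamma(A)$. Indeed, let $\gamma\in C\cap\Gamma(M)$. Then
$m\gamma-\alpha=w(P)-w(Q)$ for some $m\geq1$, some $\alpha\in\Gamma(A)$ and some
products $P,Q$ of the $P_j$, of finite value. Choose $\lambda\in K(M)$ of valuation
$m\gamma-\alpha$, so that $w(P)=w(\lambda Q)$. For $\tau\in G$, \eqref{inv} gives
$w(\tau(P))=v(\tau(\lambda))+w(\tau(Q))$. Since $P$ and $Q$ are steady,
$v(\tau(\lambda))=v(\lambda)$. So $G$ fixes $m\gamma-\alpha$, hence also $\gamma$,
and $\gamma\in\Gamma(A)$.

By the claim, $h$ extends to a homomorphism on $E=\Gamma(M_0)+C$ that is trivial on
$C$. We now extend it to $\Gamma(N)$. Under (c), this is possible because divisible
groups are injective. Under (b), by Fact~\ref{pi}, it is enough to check that
$\Gamma(N)/E$ is torsion-free. Suppose that $m\varepsilon=\gamma+c$, with $m\geq1$,
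$\varepsilon\in\Gamma(N)$, $\gamma\in\Gamma(M_0)$ and $c\in C$. By (b),
$\gamma=\alpha+m\gamma'$ with $\alpha\in\Gamma(A)$ and $\gamma'\in\Gamma(M_0)$. Then
$m(\varepsilon-\gamma')=\alpha+c\in C$, so $\varepsilon-\gamma'\in C$ and
$\varepsilon\in E$.

With $h$ so extended, the map $\eta\mapsto h(v(\eta))\eta$ is an automorphism of the
group $\RV^\times(N)$ which induces the identity on $\kk^\times(N)$ and on
$\Gamma(N)$. As $M$ is a $\kk$-$\Gamma$-expansion, this map, extended by
$0\mapsto0$, preserves all $\LL_\RV$-formulas. It fixes $\xi$ and sends $\zeta$ to
$\sigma(\zeta)$.
\end{proof}

\begin{proposition}\label{weak}
Let $e\in\eq M$ and $A=\acl(e)$. Then $e\in\dcl(K(A)\cup\Lin_A\cup\RV)$. Under (a),
(b) or (c), we have $e\in\dcl(K(A)\cup\Lin_A\cup\Gamma)$.
\end{proposition}

\begin{proof}
Choose a $\emptyset$-definable map $f$ on a subset of some $K^n$ such that
$X=f^{-1}(e)$ is non-empty. By Theorem~\ref{density}, some $a\in X(N)$ has
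$G$-invariant quantifier free type. Write $X$ as in \eqref{pres}. By
Theorem~\ref{leading}(1), we may assume that the $P_j$ are steady. With
$\xi=(\rv(P_j(a)))_j$, the formula $\psi(\xi,\zeta)$ holds.

By Theorem~\ref{leading}(2), there is a small $B_1\subseteq K(A)\cup\Lin_A$ such that
$\rv(\sigma(P_j)(a))=\xi_j$ for all $j$ and all $\sigma\in\Aut(M/B_1)$. For the first
assertion, let $B_2$ consist of the entries of $\zeta$. For the second, let $B_2$ be
given by Lemma~\ref{twist}. In both cases, if $\sigma\in\Aut(M/B_1\cup B_2)$, then
$\psi(\xi,\sigma(\zeta))$ holds, that is,
\[
N\models\psi\bigl(\rv(\sigma(P_1)(a)),\dots,\rv(\sigma(P_r)(a)),\sigma(\zeta)\bigr).
\]
This says that $a$ lies in $\sigma(X)=f^{-1}(\sigma(e))$. So $\sigma(e)=f(a)=e$, and
hence $e\in\dcl(B_1\cup B_2)$.
\end{proof}

It remains to make the parameters from $\Lin_A$ and $\Gamma$ algebraic over $e$. This
last step is routine, and follows \cite[Section~6]{RKV}.

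\begin{theorem}\label{main}
Let $M$ be an $\RV$-expansion of a henselian valued field of equicharacteristic zero
satisfying (a), (b) or (c). Then $M$ weakly eliminates imaginaries down to
$K\cup\kleq\cup\eq\Gamma$.
\end{theorem}

\begin{proof}
Let $e\in\eq M$ and $A=\acl(e)$. A finite direct sum of $\m$-avoiding modules is
$\m$-avoiding, and $\red$ commutes with direct sums. So Proposition~\ref{weak} gives
a single $R\in\Lat(A)$, a point $u\in\red(R)$, a tuple $\gamma\in\Gamma^s$ and a map
$g$, definable over $K(A)\cup\{\code R\}$, such that $e=g(\gamma,u)$.

The set $Y=g^{-1}(e)\subseteq\Gamma^s\times\red(R)$ is $A$-definable. A basis $b$ of
$\red(R)$ identifies $\red(R)$ with a power of $\kk$. By orthogonality, $Y$ therefore
has only finitely many distinct fibers $Y_{\gamma'}\subseteq\red(R)$. As $A=\acl(A)$,
the sets
\[
Y_2=Y_\gamma\qquad\text{and}\qquad Y_1=\{\gamma'\in\Gamma^s:Y_{\gamma'}=Y_2\}
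\]
are $A$-definable. The map $g$ is constant, equal to $e$, on the non-empty set
$Y_1\times Y_2$. Hence $e$ is definable over $K(A)$, $\code R$, $\code{Y_1}$ and
$\code{Y_2}$.

Since $\Gamma$ is stably embedded, $Y_1$ has a code in $\eq\Gamma(A)$. Since $\kk$ is
stably embedded, there are a formula $\theta$ of the structure induced on $\kk$ and a
tuple $t$ in $\kk$ such that
\[
Y_2=\Bigl\{\sum_iy_ib_i:\theta(y,t)\Bigr\}.
\]
Let $Z$ be the set of pairs $(b',t')$, with $b'$ a basis, modulo the relation of
defining the same subset of the vector space in this way. It is interpretable without
parameters in the theory of $\kk$-vector spaces of dimension $\dim\red(R)$. The class
of $(b,t)$ in $Z^{(\kk,\red(R))}$ is a point of $\kleq$ interdefinable with
$(\code R,\code{Y_2})$, so it lies in $A$. We conclude that
\[
e\in\dcl\bigl(K(A)\cup\kleq(A)\cup\eq\Gamma(A)\bigr).\qedhere
\]
\end{proof}

\end{document}
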